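\documentclass[prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Inextendibility of Compactified Inflationary Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a spatially compact inflationary universe can be continued to the past. Numasawa and Yoshida extended a two-dimensional section of torus de Sitter universe and found that some geodesics remain incomplete. We prove that the full spacetime has no extension at all, even with a merely continuous metric. The same obstruction excludes past extensions of every compact universe of dimension at least three whose conformal time is infinite to the past and whose conformal spatial metric converges to a smooth limit with finite total variation. The topology, the limit and the conformal factor are arbitrary, and no symmetry or field equation is assumed. An example shows that a logarithmically divergent variation already permits a smooth extension. We also settle the question for all eighteen flat spatial topologies: an asymptotically de Sitter flat universe is past extendible exactly when it has at most one compact direction.
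\end{abstract}
\maketitle

\section{Introduction}
Can a finite inflating universe be continued beyond its beginning? Inflationary spacetimes are past geodesically incomplete~\cite{BGV}, but this alone does not answer the question. The flat chart of de Sitter space,
\begin{equation}
 ds^2=\frac{1}{H^2\eta^2}\left(-d\eta^2+\delta_{ij}dx^idx^j\right),\qquad \eta<0, \label{dS}
\end{equation}
is half of a complete spacetime. Simply connected flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universes that approach it in the past can be extended as well~\cite{YQ,GLQ}.

The identifications $x^i\sim x^i+R^i$ turn \eqref{dS} into torus de Sitter universe. It is still past incomplete~\cite{AG}, and its incomplete geodesics wind around the torus infinitely often~\cite{McInnes}. Numasawa and Yoshida~\cite{NY} studied its extendibility on the section $x^2=x^3=0$. There they completed one family of null geodesics, and showed that the extension contains a closed null curve and leaves the other family incomplete, as in Misner space. That analysis does not decide whether the four-dimensional spacetime can be extended. Curvature gives no obstruction, since it is constant.

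The strongest usual notion of inextendibility allows the extended metric to be only continuous ($C^0$)~\cite{Sb15}. The closest result of this kind is due to Sbierski~\cite{Sb23}, who excluded past $C^0$ extensions of FLRW big bangs with round spherical slices and no particle horizon. He noted that his proof works for other compact slices if any two timelike curves with the same endpoints are homotopic through timelike curves. Without a particle horizon, this condition fails for every multiply connected slice. His theorem for hyperbolic slices, and that of Ling~\cite{Ling} for flat ones, assume simple connectivity and conditions on the scale factor that exclude the Milne and de Sitter cases. The criteria of Refs.~\cite{CK,Gunara} allow other topologies, but they rely on a length or a volume that diverges at the boundary, whereas an inflating torus shrinks to the past in all directions. Obstructions to conformal extensions of higher regularity are given in Refs.~\cite{Frances,Mueller}.

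We consider spacetimes $M=(-\infty,\eta_*)\times\Sigma$, with $\Sigma$ connected, without boundary and of dimension $n\ge2$, and with a smooth metric
\begin{equation}
 ds^2=\Omega(\eta,x)^2\left(-d\eta^2+h_\eta\right),\qquad \Omega>0. \label{metric}
\end{equation}
Here $h_\eta$ is a family of Riemannian metrics on $\Sigma$. For an FLRW universe $h_\eta$ is constant, and the infinite range of $\eta$ means that there is no particle horizon. In general we measure the change of $h_\eta$ by
\begin{equation}
 \sigma(\eta)=\max_{0\neq V\in T\Sigma}\left|\partial_\eta\log|V|_{h_\eta}\right| .
\end{equation}
If $\sigma$ is integrable at $-\infty$, then $h_\eta$ converges uniformly to a metric $h$ as $\eta\to-\infty$. Our main result is the following.

\medskip
\noindent\textbf{Theorem 1.} \textit{Let $\Sigma$ be compact, let $\sigma$ be integrable at $-\infty$, and let the limit $h$ be smooth. Then, for every $\Omega$, the spacetime \eqref{metric} has no past $C^0$ extension.}
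\medskip

This covers every metric $-dt^2+a(t)^2h$ with compact slices and no particle horizon, whatever $a$ and $h$ are. Torus de Sitter universe is one example. The compact quotients of the Milne universe and of open de Sitter space~\cite{Ishibashi} are others. In all three cases the universal cover extends analytically. The theorem also covers inhomogeneous and anisotropic deformations of these models. For flat slices compactness can be weakened.

\medskip
\noindent\textbf{Theorem 2.} \textit{Let $\Sigma=\mathbb R^n/\Gamma$, where $\Gamma$ is a discrete group of Euclidean isometries acting freely, and let $h_\eta$ be the Euclidean metric.}

\noindent\textit{(a) If $\Gamma$ contains two linearly independent translations, then \eqref{metric} has no past $C^0$ extension for any $\Omega$.}

\noindent\textit{(b) Let $n=3$ and $\Omega=a(\eta)$, with $|\eta|a\to1/H\in(0,\infty)$ as $\eta\to-\infty$. Then a past $C^0$ extension exists if and only if $\Gamma$ is trivial or infinite cyclic. For exact de Sitter expansion it can be chosen analytic.}
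\medskip

\begin{table}[h]
\begin{tabular}{c|c|c}
compact directions & topologies \cite{Riazuelo} & past extension of \eqref{dS}\\ \hline
0 & $E_{18}$ (Euclidean space) & analytic\\
1 & $E_{16},E_{17}$ (slab spaces) & analytic\\
2 & $E_{11},\dots,E_{15}$ (chimney spaces) & none, even $C^0$\\
3 & $E_{1},\dots,E_{10}$ ($T^3$ and its quotients) & none, even $C^0$
\end{tabular}
\caption{Extendibility of flat de Sitter space for each spatial topology.}
\label{tab}
\end{table}

Table~\ref{tab} lists the outcome. In particular, the two-dimensional extension of Ref.~\cite{NY} belongs to a four-dimensional one for the slab spaces, but not for the three-torus.

Section~\ref{sec:boundary} collects the properties of a continuous extension that we need. Section~\ref{sec:flat} treats the flat topologies, where the argument is short. Section~\ref{sec:general} proves Theorem~1 and tests its assumptions against examples, and Sec.~\ref{sec:summary} concludes. Two coordinate computations are placed in the appendix.

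\section{Past boundary of a continuous extension}
\label{sec:boundary}
A $C^0$ extension of $M$ is a smooth isometric embedding of $M$ as a proper open subset of a connected Hausdorff manifold with a continuous Lorentzian metric. Its past boundary consists of the points outside $M$ from which a smooth timelike curve immediately enters $M$ and is future directed there. We call it a past extension if the past boundary is not empty.

In both theorems the slices of constant $\eta$ are Cauchy surfaces. If a past extension exists, we can therefore use Sbierski's boundary chart (Proposition~2.2 of Ref.~\cite{Sb18}, restated in Ref.~\cite{Sb23}). It is a coordinate box
\[
 U=(-\varepsilon_0,\varepsilon_0)\times(-\varepsilon_1,\varepsilon_1)^n\ni(\xi^0,\vec\xi\,)
\]
in the extension, on which the metric components are as close to the Minkowski ones as we wish, together with a Lipschitz function $f:(-\varepsilon_1,\varepsilon_1)^n\to(-\varepsilon_0,\varepsilon_0)$ with $f(0)=0$. The set
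\[
 B=\{\xi^0=f(\vec\xi\,)\}
\]
is achronal in $U$ and is part of the past boundary. The set
\[
 U_+=\{\xi^0>f(\vec\xi\,)\}
\]
lies in $M$, and $\partial_0$ is future directed there.

After a linear change of coordinates that preserves the direction of $\partial_0$, and after shrinking the box, the metric at the origin is exactly Minkowskian. We may also assume that nonzero vectors with $|\vec V|\le V^0/2$ are timelike, and that future causal vectors obey $|\vec V|\le2V^0$. Then $f$ is $2$-Lipschitz, and every causal curve in $U$ satisfies
\begin{equation}
 \text{Euclidean length}\le3\,|\Delta\xi^0| . \label{length}
\end{equation}

We identify points of $U$ with their coordinates. We call $\xi^0-f(\vec\xi\,)$ the \emph{height}, and the integral curves of $\partial_0$ \emph{vertical lines}. Fix $R_0$ such that $\{|\xi|\le10R_0\}\subset U$, and put
\[
 W=\{|\xi|<R_0\},\qquad W_+=W\cap U_+ .
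\]
We write $p\ll z$ if a future-directed, piecewise $C^1$ timelike curve runs from $p$ to $z$ \emph{inside $U_+$}.

We will use three facts. The first is that, for a sequence $p_k\in W_+$,
\begin{equation}
 \text{height}(p_k)\to0\quad\Longleftrightarrow\quad\eta(p_k)\to-\infty. \label{low}
\end{equation}
Indeed, a subsequence with heights bounded away from zero stays in a compact subset of $M$. Conversely, let a subsequence converge to $q\in B$. The vertical line above $q$ is timelike and past inextendible in $M$, so $\eta\to-\infty$ along it. Each of its points $z$ satisfies $p_k\ll z$ for large $k$, by a straight segment, and this proves \eqref{low}. It follows that $\sup_{W_+}\eta<\eta_*$. It also follows that a future-directed timelike curve in $W$ that starts in $W_+$ cannot reach $B$.

The second fact is a version of Sbierski's homotopy argument (Ref.~\cite{Sb15} and Lemma~2.12 of Ref.~\cite{Sb22}).

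\medskip
\noindent\textbf{Confinement.} \textit{Let $\gamma_s$, $0\le s\le1$, be a continuous family of timelike curves in $M$ whose endpoints all lie in $W_+$. If $\gamma_0\subset U_+$, then $\gamma_s\subset U_+$ for all $s$.}
\medskip

The set of $s$ with $\gamma_s\subset U_+$ is open. For such $s$ the curve lies in $\{|\xi|\le7R_0\}$ by \eqref{length}, so a limit of these curves lies in $U_+\cup B$. The limit is a curve in $M$ and hence misses $B$. The set is therefore also closed, which proves the claim.

The third fact is Euclidean. Take two open balls of radius $r$ in $\mathbb R^n$ whose centers are at most $2(r-e)$ apart, where $0<e\le r$. Their intersection $L$ contains the open ball of radius $e$ about the midpoint of the centers. It also contains the open $(n-1)$-disc of radius $\sqrt{er}$ about that point, orthogonal to a line through both centers. Since $L$ is convex,
\begin{equation}
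 \mathrm{Vol}(L)\ge c_n\,e\,(er)^{(n-1)/2},\qquad \mathrm{Area}(L\cap\Pi)\ge2e\sqrt{er} \label{lens}
\end{equation}
with $c_n>0$, for every two-plane $\Pi$ through the midpoint.

\section{Torus de Sitter universe and the other flat topologies}
\label{sec:flat}
\subsection{Two or more compact directions}
Assume the hypothesis of Theorem~2(a) and suppose that a past extension exists. Lift the vertical line above the origin to a curve $(\eta,X(\eta))$ in the cover $(-\infty,\eta_*)\times\mathbb R^n$. It is timelike, so $|\dot X|<1$. Fix a time $\eta_0$ at which the line is in $W_+$, and set
\[
 2e=\int_{\eta_0-1}^{\eta_0}\big(1-|\dot X|\big)\,d\eta>0 .
\]
For every $r\ge1$ we have $|X(\eta_0)-X(\eta_0-2r)|\le2(r-e)$. Let $L$ be the intersection of the open balls of radius $r$ about these two points, regarded as a subset of the slice $\eta=\eta_0-r$.

Each point of $L$ lies on a broken straight timelike path with the same endpoints as $X|_{[\eta_0-2r,\eta_0]}$. Paths with given endpoints and speed less than one form a convex set. By confinement, $L$ therefore projects into $U_+$. Now $U_+$ is simply connected, so each component of its preimage in the cover projects injectively. Since $L$ is connected, no two of its points are identified by $\Gamma$.

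Choose $\Pi$ in \eqref{lens} parallel to the two translations. The number $e$ does not depend on $r$, so for large $r$ the area of $L\cap\Pi$ exceeds that of the parallelogram spanned by the translations. Two points of $L\cap\Pi$ then differ by a nonzero lattice vector. This contradiction proves Theorem~2(a).

For torus de Sitter universe the future can be treated too. A globally hyperbolic and future timelike complete spacetime has empty future boundary in any $C^0$ extension~\cite{GLS}, and every extension has a future or a past boundary point (Lemma~2.17 of Ref.~\cite{Sb15}). Torus de Sitter universe is future timelike complete, so for $n\ge2$ it has no $C^0$ extension of any kind.

\subsection{At most one compact direction}
By the classification of flat three-manifolds~\cite{Wolf,Riazuelo}, a group $\Gamma$ without two independent translations is either trivial or generated by one map
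\begin{equation}
 (x^1,y)\mapsto(x^1+R^1,Ay),\qquad y=(x^2,x^3),\quad A\in O(2),\quad R^1>0. \label{screw}
\end{equation}
For Theorem~2(b) it remains to extend these spacetimes. In the region $\eta<0$, $|y|<|\eta|$, put
\begin{equation}
 \lambda=-\frac1\eta,\qquad Y=\lambda y,\qquad w=\sqrt{1-|Y|^2},\qquad v=x^1-\frac w\lambda . \label{coord}
\end{equation}
The appendix shows that
\begin{equation}
 ds^2=(a\eta)^2\left[-2w\,d\lambda\,dv+(\lambda\,dv+dw)^2+|dY|^2\right]. \label{ext}
\end{equation}
The bracket is an analytic Lorentzian metric for all $\lambda$, all $v$ and $|Y|<1$. We continue the prefactor to $\lambda\le0$ by the constant $H^{-2}$. The map \eqref{screw} becomes $(\lambda,v,Y)\mapsto(\lambda,v+R^1,AY)$. It is an isometry, and it generates a free and properly discontinuous action for all $\lambda$.

For small $\lambda_0>0$, glue the quotient of $\{|\lambda|<\lambda_0\}$ to $M$ along $\{0<\lambda<\lambda_0\}$. The result is Hausdorff, because the value of $\lambda$ separates each added point from each point of $M$. The curve $v=\lambda$, $Y=0$ is timelike near $\lambda=0$, so this is a past extension. It is analytic when $a\eta$ is constant. This proves Theorem~2(b).

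For exact de Sitter expansion, the restriction of \eqref{ext} to $Y=0$ is the extension of Ref.~\cite{NY}, up to a rescaling of $\lambda$. A second identification $x^2\sim x^2+R^2$ shifts $Y$ by an amount proportional to $\lambda$, and so fixes every point of $\lambda=0$. This is why that extension cannot be carried over to the torus. Theorem~2(a) shows that no other choice of coordinates does better.

\section{General compact universe}
\label{sec:general}
The preceding argument needs the set $L$ to grow until it overlaps itself. This need not happen for other geometries. In hyperbolic space, for instance, $L$ stays bounded as $r\to\infty$. We will instead construct many disjoint small sets of this kind in one slice and compare their total volume with that of $\Sigma$. Their size is controlled by the time that comoving observers need to cross a small part of $U$, and most of the work lies in bounding this time from below.

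Assume the hypotheses of Theorem~1 and suppose that a past extension exists.

\subsection{Comoving worldlines near the boundary}
Write $\phi_t(\eta,x)=(\eta+t,x)$. The orbits of $\phi_t$ are timelike, and we call them \emph{worldlines}. Put
\[
 b(\eta)=\exp\int_{-\infty}^{\eta}\sigma(\eta')\,d\eta',\qquad b_0=b\big(\textstyle\sup_{W_+}\eta\big).
\]
The function $b\ge1$ is nondecreasing and tends to $1$ at $-\infty$. As functions of $\eta$, the metrics $b^{-2}h_\eta$ are nonincreasing and the metrics $b^2h_\eta$ are nondecreasing.

First, \emph{no worldline stays in $W_+$ throughout a conformal time}
\begin{equation}
 D=2b_0\,\mathrm{diam}_h\Sigma+1 . \label{D}
\end{equation}
Such a segment could be deformed, with fixed endpoints, into a round trip at constant speed along a minimizing $h$-geodesic to any point of $\Sigma$, by gradually lengthening the excursion. All these curves are timelike, because $h_\eta\le b_0^2h$. By confinement a whole slice would lie in $U_+$. The slice is transverse to $\partial_0$, so $\vec\xi$ would map it onto a nonempty subset of $\mathbb R^n$ that is both open and compact. This is impossible.

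Second, $\phi_t$ almost preserves the relation $\ll$. Let $p\ll z$ with $p,z\in W_+$, and let $\tau>0$. Then
\begin{align}
 \phi_{[0,\tau]}z\subset W_+\quad&\Longrightarrow\quad\phi_tp\ll\phi_\tau z
 &&\text{for }0\le t\le\tau/b(\eta(z)+\tau), \label{Sp}\\
 \phi_{[-\tau,0]}p\subset W_+\quad&\Longrightarrow\quad\phi_{-\tau}p\ll\phi_{-t}z
 &&\text{for }0\le t\le\tau/b(\eta(z)). \label{Sm}
\end{align}
The conclusions include the statement that the points involved lie in $U_+$.

To prove \eqref{Sp}, use the time $\zeta$ with $d\zeta=d\eta/b$. The metric is conformal to $-d\zeta^2+b^{-2}h_\eta$, so forward translations in $\zeta$ take timelike curves to timelike curves. Translate a timelike curve in $U_+$ from $p$ to $z$ continuously until its final point is $\phi_\tau z$. At each stage attach the worldline segment from $p$ to the translated initial point. The resulting curves have endpoints in $W_+$, so they lie in $U_+$. The total translation is at least $\tau/b(\eta(z)+\tau)$, and since $b\ge1$ the initial point advances in $\eta$ by at least this amount.

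To prove \eqref{Sm}, use $d\zeta=b\,d\eta$, for which backward translations preserve timelike curves. Translate until the initial point is $\phi_{-\tau}p$, and attach the worldline segment ending at $z$. The translation is at least $\tau$, so the final point of the translated curve moves back in $\eta$ by at least $\tau/b(\eta(z))$.

\subsection{Speed of the worldlines}
Let $S(R,\rho,\delta)$ denote the following statement: every $p\in U_+$ with $|p|<R$ and with $\eta(p)$ below some threshold satisfies
\begin{equation}
 \phi_{[-\delta,0]}p\subset W_+,\qquad\xi^0(p)-\xi^0(\phi_{-\delta}p)\le\rho . \label{slow}
\end{equation}
The threshold may depend on $R$, $\rho$ and $\delta$, but not on $p$.

We start by showing that, for $R\le R_0/2$ and $\rho\le R_0/20$, the statement $S(R,\rho,\delta)$ holds for some $\delta>0$. For $q\in B$ with $|q|\le3R_0/4$, let $z_q$ be the point at height $\rho/4$ above $q$. All $p'\in U_+$ in a neighborhood of $q$ satisfy $p'\ll z_q$ and $\xi^0(z_q)-\xi^0(p')<\rho/2$. By compactness and \eqref{low}, finitely many of these neighborhoods contain every $p'\in U_+$ with $|p'|\le3R_0/4$ and sufficiently negative $\eta$. Choose $\delta$ so that the worldlines of the corresponding points $z_q$ stay in $W_+$, and rise in $\xi^0$ by less than $\rho/2$, during the time $b_0\delta$.

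Now follow the worldline of $p$ to the past. Until it has descended by $\rho$, it stays in $U_+\cap\{|\xi|\le3R_0/4\}$ by \eqref{length}. Suppose that it has descended by exactly $\rho$ at $p'=\phi_{-t}p$, with $t\le\delta$. Then \eqref{Sp} gives $p\ll\phi_{b_0\delta}z_q$ for one of the chosen points, so $\xi^0(p)<\xi^0(p')+\rho$. This contradiction proves \eqref{slow}.

This argument gives no relation between $\delta$ and $\rho$. The next statement shows that the relation is almost linear.

\medskip
\noindent\textbf{Halving lemma.} \textit{Let $0<\kappa<1/2<\alpha<1$. There is $R_1>0$ such that, whenever $\sqrt\rho<R\le R_1$,}
\[
 S(R,\rho,\delta)\quad\Longrightarrow\quad S(R-\sqrt\rho,\ \alpha\rho,\ \kappa\delta).
\]

The proof rests on the rigidity of the causal order in three or more dimensions. It is in the spirit of the Alexandrov-Zeeman theorem~\cite{AZ}, though it does not use that theorem.

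Suppose that the lemma is false. Then there are $R_k\to0$, $\rho_k<R_k^2$ and $\delta_k$ for which the hypothesis holds and the conclusion fails. Choose $\eta_k$ so negative that $\eta_k+D$ is below $\eta_*$ and below the threshold in $S(R_k,\rho_k,\delta_k)$. By \eqref{low} we can also require that all points of $W_+$ with $\eta<\eta_k+D$ have height less than $\rho_k/k$. Since the conclusion fails, there are $p_k\in U_+$ with
\begin{equation}
 \eta(p_k)<\eta_k,\qquad|p_k|<R_k-\sqrt{\rho_k},\qquad
 \xi^0(p_k)-\xi^0(\phi_{-\kappa\delta_k}p_k)>\alpha\rho_k . \label{bad}
\end{equation}

For the rest of the proof we use the magnified coordinates $(\xi-p_k)/\rho_k$, and we pass to subsequences freely. The metric divided by $\rho_k^2$ converges to the Minkowski metric, uniformly on bounded sets. Suppose that two sequences of points of $U_+$ converge in these coordinates. If the limits are timelike separated, the points are related by $\ll$ for large $k$, through a straight segment. Conversely, if the points are related by $\ll$, the limits are causally related.

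\medskip
\noindent\emph{Step 1: the magnified boundary is a null plane.}
The magnified graphs $B$ converge locally uniformly to a graph $B_\infty$ over all of $\mathbb R^n$. It contains the origin and is achronal in Minkowski space. Every point of $B_\infty$ is a limit of points of $W_+$ with $\eta<\eta_k$, since each vertical line contains such points.

Follow the worldline of such a point in both directions until it leaves $W_+$. By \eqref{D} this takes conformal time at most $D$, so its magnified height stays below $1/k$. It cannot meet $B$, so it leaves through $\partial W$, which recedes to infinity under the magnification. By \eqref{length} and the Arzel\`a-Ascoli theorem, these worldlines converge to a causal curve in $B_\infty$ defined for all $\xi^0\in\mathbb R$. Achronality makes this curve a straight null line.

The timelike future and past of a complete null line are the two open half-spaces bounded by the null hyperplane containing it. Hence $B_\infty$ is this hyperplane. After a spatial rotation, set
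\[
 u=\xi^0-\xi^1,\qquad v=\tfrac12(\xi^0+\xi^1),\qquad y=(\xi^2,\dots,\xi^n).
\]
The limiting metric is $-2\,du\,dv+|dy|^2$, and $B_\infty=\{u=0\}$. On $B_\infty$ we have $v=\xi^0$, and the limits of worldlines are the generators $y=\text{const}$.

\medskip
\noindent\emph{Step 2: four worldlines.}
Since $n\ge2$, there is a unit vector $\hat y\in\mathbb R^{n-1}$. For $j=0,1,2,3$ choose worldlines as in Step~1 that converge to the generators $y=j\hat y$. For $j=0$ take the worldline through $p_k$. Let $p_j^k(v)$ be the point of the $j$-th worldline at which the magnified $\xi^0$ equals $v$, and define $\psi_j^k$ by
\[
 \phi_{-s\delta_k}\,p_j^k(v)=p_j^k\big(\psi_j^k(s,v)\big),\qquad0\le s\le1 .
\]
The margin $\sqrt{\rho_k}$ in \eqref{bad} becomes infinite after magnification. Thus $S(R_k,\rho_k,\delta_k)$ applies to $p_j^k(v)$ for $v$ in any bounded interval and $k$ large. It gives
\begin{equation}
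 v-1\le\psi_j^k(s,v)\le v . \label{psibound}
\end{equation}

Each $\psi_j^k$ decreases in $s$ and increases in $v$. Take a subsequence that converges at all rational points, and put $\psi_j=\limsup_k\psi_j^k$. This function has the same monotonicity. It is continuous at every point where its restriction to the line of direction $(-1,1)$ is continuous, hence almost everywhere. At these points $\psi_j^k\to\psi_j$, by comparison with nearby rational points.

\medskip
\noindent\emph{Step 3: parabolas are mapped to parabolas.}
Let $z=(u_z,v_z,y_z)$ have $u_z>0$. The point $(0,v,j\hat y)$ lies in the timelike past of $z$ exactly when
\[
 v<P_z(j):=v_z-\frac{|j\hat y-y_z|^2}{2u_z},
\]
and in its causal past exactly when $v\le P_z(j)$. Every quadratic polynomial in $j$ with negative leading coefficient is of the form $P_z$.

Put $v_j=P_z(j)$, and let $s\in(0,1)$ be such that $\psi_j$ is continuous at $(s,v_j)$ for each $j$. We claim that there is a point $z'$ with $u_{z'}>0$ and
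\begin{equation}
 \psi_j(s,v_j)=P_{z'}(j),\qquad j=0,1,2,3. \label{parab}
\end{equation}

Let $z_k$ be the point with magnified position $z$, and let $z_k'=\phi_{-s\delta_k}z_k$. For large $k$ we have $z_k\in W_+$, and $b(\eta(z_k))\to1$ by \eqref{low}. Fix a small $\epsilon>0$. For large $k$ we have $p_j^k(v_j-\epsilon)\ll z_k$, and \eqref{Sm} with $\tau=(s+\epsilon)\delta_k$ gives
\[
 p_j^k\big(\psi_j^k(s+\epsilon,v_j-\epsilon)\big)\ll z_k'\ll z_k ,
\]
where the worldline from $z_k'$ to $z_k$ lies in $U_+$. By \eqref{length} and \eqref{psibound}, this segment is bounded in the magnified coordinates, and so it lies in $W_+$. A subsequence of $z_k'$ converges to a point $z'$. This point lies in the causal future of points on different generators, which forces $u_{z'}>0$. Letting $k\to\infty$ and then $\epsilon\to0$, we obtain $\psi_j(s,v_j)\le P_{z'}(j)$.

If this inequality were strict for some $j$, then for small $\epsilon$ and large $k$ in the subsequence we would have
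\[
 p_j^k\big(\psi_j^k(s-\epsilon,v_j+\epsilon)\big)\ll z_k' .
\]
Then \eqref{Sp} with $\tau=s\delta_k$ and $t=(s-\epsilon)\delta_k$ would give $p_j^k(v_j+\epsilon)\ll z_k$. In the limit this says $v_j+\epsilon\le P_z(j)$, which is false. This proves \eqref{parab}.

\medskip
\noindent\emph{Step 4: the limiting motion is a translation.}
The third difference of a quadratic polynomial vanishes. Therefore
\[
 \psi_0(s,P(0))-3\psi_1(s,P(1))+3\psi_2(s,P(2))-\psi_3(s,P(3))=0
\]
for almost every $(s,P)$, where $P$ ranges over the open set of quadratic polynomials with negative leading coefficient. Differentiate this identity with respect to $P$, in the sense of distributions. The derivative in the direction of a polynomial $Q$ acts on the $j$-th term as $Q(j)\partial_v$. Using first $Q(j)=(j-1)(j-2)$ and then $Q(j)=j-3$ removes the last three terms and leaves
\[
 \partial_v^2\psi_0=0\qquad\text{on }(0,1)\times\mathbb R .
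\]

Together with \eqref{psibound} and monotonicity, this gives $\psi_0(s,v)=v-d(s)$ for almost every $s$ and all $v$. For almost every $s$, the monotone functions $\psi_0^k(s,\cdot)$ converge to this continuous function almost everywhere, and hence locally uniformly. Fix such an $s$ in $(\kappa,1/2)$. By \eqref{bad}, $\psi_0^k(s,0)\le\psi_0^k(\kappa,0)<-\alpha$, so $d(s)\ge\alpha$. The group law of $\phi_t$ now gives
\[
 \psi_0^k(2s,0)=\psi_0^k\big(s,\psi_0^k(s,0)\big)\longrightarrow-2d(s)<-1 .
\]
This contradicts \eqref{psibound} and proves the halving lemma.

\medskip
We now iterate the lemma. Choose $\kappa$ and $\alpha$ so close to $1/2$ that
\[
 \beta:=\frac{\log\kappa}{\log\alpha}<\frac87 .
\]
Let $2R=\min(R_1,R_0/2)$, and choose $\rho_0\le R_0/20$ with $\sum_{m\ge0}\sqrt{\alpha^m\rho_0}<R$. We have shown that $S(2R,\rho_0,\delta_0)$ holds for some $\delta_0>0$. The lemma then gives $S(R,\alpha^m\rho_0,\kappa^m\delta_0)$ for every $m$. Thus there are fixed $R,c_0>0$ such that
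\begin{equation}
 S(R,\rho,c_0\rho^\beta)\quad\text{holds for a sequence }\rho\to0. \label{power}
\end{equation}

\subsection{Volume of an early slice}
Take a small $\rho$ from \eqref{power} and put
\[
 \delta=c_0\rho^\beta,\qquad T=\sqrt\delta,\qquad\mu=\frac{\delta}{10T}=\frac{T}{10}.
\]
Below, $c$ denotes positive constants independent of $\rho$. Since $f$ is Lipschitz, there are $N\ge c\rho^{-n}$ points $q_i\in B$ with $|q_i|<R/2$ whose mutual distances exceed $20\rho$.

Choose a time $\eta_1$, very negative depending on $\rho$, and write $t=\eta-\eta_1$. Define a timelike curve $\gamma_i$ for $0\le t\le T$ as follows. For $\delta\le t\le T$ it is the vertical line above $q_i$. For $0\le t\le\delta$ it is the worldline that meets this line at $t=\delta$. If $\eta_1$ is sufficiently negative, the vertical part has height at most $\rho$ and \eqref{slow} applies to the worldline part. Then $\gamma_i\subset W_+$, and $\xi^0$ increases by at most $2\rho$ along it. By confinement and \eqref{length}, all timelike deformations of $\gamma_i$ with fixed endpoints stay within $7\rho$ of $q_i$. The sets that they sweep out in the slice $t=T/2$ are therefore disjoint for different $i$.

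To estimate one of these sets, write $\gamma_i$ as $X(t)$ in normal coordinates of $h$ centered at its initial position. Thus $X=0$ for $t\le\delta$. On the ball $|X|\le2T$ the metric $h$ is Euclidean up to $O(T^2)$, uniformly on $\Sigma$. Moreover $h_\eta\to h$ uniformly. For small $\rho$ and sufficiently negative $\eta_1$, we therefore have on this ball
\[
 (1+\mu)^{-1}|V|\le|V|_{h_\eta}\le(1+\mu)|V|,\qquad0\le t\le T .
\]
In particular $|\dot X|\le1+\mu$, and the curve stays in the ball.

We first spread the waiting time $\delta$ over the whole curve. For $t_1\in[0,T]$, replace $X(t)$ on $[0,t_1]$ by
\[
 X\big(t_1-(1-10\mu)(t_1-t)\big).
\]
The endpoints are unchanged, because $10\mu t_1\le\delta$. The modified part has $h_\eta$-speed at most $(1+\mu)^2(1-10\mu)<1$, so these curves form a timelike deformation of $\gamma_i$. At $t_1=T$ we reach a curve with Euclidean speed at most $1-9\mu$.

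The paths with these endpoints and Euclidean speed at most $1-\mu$ are all timelike, and they form a convex set. Hence the swept set contains the intersection of the open balls of radius $r=(1-\mu)T/2$ about $0$ and $X(T)$. Since $|X(T)|\le(1-9\mu)T$, we can apply \eqref{lens} with $e=4\mu T$. The $h$-volume of this intersection is at least
\[
 c\,\mu T\,(\mu T^2)^{(n-1)/2}\ge c\,\delta^{(3n+1)/4}.
\]
Adding the $N$ disjoint contributions gives
\begin{equation}
 \mathrm{Vol}_h(\Sigma)\ge c\,\rho^{\,\beta(3n+1)/4-n}.
\end{equation}
For $n\ge2$ we have $\beta<8/7\le4n/(3n+1)$, so the exponent is negative. The right-hand side diverges as $\rho\to0$, while the left-hand side is finite. This proves Theorem~1.

\subsection{Comparison with extendible universes}
Theorem~1 fails for $n=1$, by the two-dimensional extension of Ref.~\cite{NY}. It fails without compactness, by Theorem~2(b). It also fails for a finite range of conformal time, as global de Sitter space cut off at a finite time shows.

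The integrability of $\sigma$ is needed as well. Let $\chi$ be a smooth $2\pi$-periodic function with $|\chi|\le2$ and $\chi(s)=s$ for $|s|\le1$. On $(-\infty,-8)\times T^n$, with $2\pi$-periodic coordinates $(x^1,y)$, consider
\begin{equation}
 ds^2=-d\eta^2+\frac{(dx^1)^2}{C^2}+|dy|^2,\qquad C=1+\frac{2\chi(x^1+\eta)}{\eta}. \label{wave}
\end{equation}
The spatial metric converges to the flat one with all derivatives, and $\sigma=O(1/|\eta|)$. Put $u=-1/\eta$ and $v=\eta^2(x^1+\eta)$, where $x^1+\eta$ is taken in $(-\pi,\pi)$. The appendix shows that, in the region $|v|<1$,
\begin{equation}
 ds^2=-\frac{2}{C}\,du\,dv+\frac{u^4}{C^2}\,dv^2+|dy|^2,\qquad C=1-2u^3v . \label{waveext}
\end{equation}
This metric is smooth and nondegenerate for $|u|<1/8$. Gluing as in Sec.~\ref{sec:flat} gives a smooth past extension. Thus the rate $\sigma=O(|\eta|^{-1})$ allows a smooth extension, whereas $\sigma=O(|\eta|^{-1-\epsilon})$ with a smooth limit excludes even a continuous one, for every $\epsilon>0$.

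\section{Summary and Discussions}
\label{sec:summary}
Torus de Sitter universe in three or more spacetime dimensions is geodesically incomplete and has constant curvature, yet it admits no continuous extension. Among the flat spatial topologies in four dimensions, an extension of the kind found in Ref.~\cite{NY} exists only when at most one direction is compact.

For compact slices the obstruction does not depend on flatness, on the fundamental group or on the expansion law. A regular piece of past boundary contains about $\rho^{-n}$ separate cells of size $\rho$. Each cell requires a conformal volume of nearly $\rho^{(3n+1)/4}$ in every sufficiently early slice, and a compact slice cannot supply this when $n\ge2$. Only light cones enter this count. The conclusion therefore holds in every conformal frame, and in particular it cannot be avoided by passing between the Einstein and Jordan frames.

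Our results say nothing about universes with finite past conformal time, such as those with a radiation era before inflation. Also, the metric \eqref{wave} was not required to solve any field equation. It would be interesting to know whether the Einstein equations with an energy condition allow the assumption on $\sigma$ to be weakened.

\appendix
\section{Coordinates across the past boundary}
With $\lambda=-1/\eta$, the flat FLRW metric is $(a\eta)^2$ times
\[
 -\frac{d\lambda^2}{\lambda^2}+\lambda^2(dx^1)^2+\lambda^2|dy|^2 .
\]
Equation \eqref{coord} gives
\[
 \lambda\,dx^1=\lambda\,dv+dw-w\frac{d\lambda}{\lambda},\qquad
 \lambda\,dy=dY-Y\frac{d\lambda}{\lambda}.
\]
The terms in $d\lambda^2/\lambda^2$ cancel because $w^2+|Y|^2=1$. The remaining singular terms cancel because $w\,dw+Y\cdot dY=0$. What is left is the bracket in \eqref{ext}. Its determinant in the coordinates $(\lambda,v,Y)$ is $-w^2\det(\delta_{ab}+Y_aY_b/w^2)=-1$.

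For the metric \eqref{wave}, in the region $|v|<1$ we have $x^1+\eta=u^2v$, and so $C=1-2u^3v$. Using $du=u^2d\eta$ we find $dx^1=u^2dv-C\,d\eta$. Hence
\[
 -d\eta^2+\frac{(dx^1)^2}{C^2}=-\frac{2u^2}{C}\,d\eta\,dv+\frac{u^4}{C^2}\,dv^2 ,
\]
which gives \eqref{waveext}.

\begin{thebibliography}{99}
\bibitem{BGV} A.~Borde, A.~H.~Guth and A.~Vilenkin, Phys. Rev. Lett. \textbf{90}, 151301 (2003).
\bibitem{YQ} D.~Yoshida and J.~Quintin, ``Maximal extensions and singularities in inflationary spacetimes,'' arXiv:1803.07085.
\bibitem{GLQ} G.~Geshnizjani, E.~Ling and J.~Quintin, ``On the initial singularity and extendibility of flat quasi-de Sitter spacetimes,'' arXiv:2305.01676.
\bibitem{AG} L.~Andersson and G.~J.~Galloway, ``dS/CFT and spacetime topology,'' arXiv:hep-th/0202161.
\bibitem{McInnes} B.~McInnes, ``Inaccessible singularities in toral cosmology,'' arXiv:gr-qc/0611101.
\bibitem{NY} T.~Numasawa and D.~Yoshida, ``Global spacetime structure of compactified inflationary universe,'' arXiv:1901.03347.
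\bibitem{Sb15} J.~Sbierski, ``The $C^0$-inextendibility of the Schwarzschild spacetime and the spacelike diameter in Lorentzian geometry,'' J. Diff. Geom. \textbf{108}, 319 (2018).
\bibitem{Sb23} J.~Sbierski, ``The $C^0$-inextendibility of a class of FLRW spacetimes,'' arXiv:2312.07443.
\bibitem{Ling} E.~Ling, ``The $C^0$-inextendibility of some spatially flat FLRW spacetimes,'' arXiv:2404.08257.
\bibitem{CK} P.~T.~Chru\'sciel and P.~Klinger, ``The annoying null boundaries,'' J. Phys. Conf. Ser. \textbf{968}, 012003 (2018).
\bibitem{Gunara} B.~E.~Gunara, arXiv:2607.14741 and arXiv:2609.11979.
\bibitem{Frances} C.~Frances, ``Rigidity at the boundary for conformal structures and other Cartan geometries,'' arXiv:0806.1008.
\bibitem{Mueller} O.~M\"uller, ``Which spacetimes admit conformal compactifications?,'' arXiv:1409.8136.
\bibitem{Ishibashi} A.~Ishibashi, T.~Koike, M.~Siino and S.~Kojima, ``Compact hyperbolic universe and singularities,'' Phys. Rev. D \textbf{54}, 7303 (1996).
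\bibitem{Riazuelo} A.~Riazuelo, J.~Weeks, J.-P.~Uzan, R.~Lehoucq and J.-P.~Luminet, Phys. Rev. D \textbf{69}, 103518 (2004).
\bibitem{Sb18} J.~Sbierski, ``On the proof of the $C^0$-inextendibility of the Schwarzschild spacetime,'' J. Phys. Conf. Ser. \textbf{968}, 012012 (2018).
\bibitem{Sb22} J.~Sbierski, ``On holonomy singularities in general relativity and the $C^{0,1}_{\mathrm{loc}}$-inextendibility of spacetimes,'' arXiv:2007.12049.
\bibitem{GLS} G.~J.~Galloway, E.~Ling and J.~Sbierski, ``Timelike completeness as an obstruction to $C^0$-extensions,'' Commun. Math. Phys. \textbf{359}, 937 (2018).
\bibitem{Wolf} J.~A.~Wolf, \textit{Spaces of Constant Curvature} (McGraw-Hill, 1967), Sec.~3.5.
\bibitem{AZ} E.~C.~Zeeman, J. Math. Phys. \textbf{5}, 490 (1964); A.~D.~Alexandrov, Canad. J. Math. \textbf{19}, 1119 (1967).
\end{thebibliography}
\end{document}
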